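\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\ones}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\real}{real}
\DeclareMathOperator{\comb}{comb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}

\begin{document}

\title{Extremal Designs in Hypercubes Beyond Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

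\begin{abstract}
An extremal graphical design is a weighted set of vertices that averages all eigenspaces of a graph but one. For the hypercube $Q_d$ in frequency order, with $d\not\equiv 2 \bmod 4$, Babecki and Thomas built extremal designs from linear codes and conjectured that no positively weighted design is smaller. We show that this is true exactly when $d$ is within one of a power of two. The codes contain a quarter of all vertices for infinitely many $d$, whereas we construct positively weighted extremal designs of size $O(2^d/d^{1/200})$ for every $d\not\equiv 2\bmod 4$. For arbitrary real weights we determine the order of the minimum, which is $2^d/d$.
\end{abstract}
\maketitle

\section{Introduction}

A graphical design lets one compute the mean of a function on a graph from its values at a few vertices. The chosen vertices carry weights, and the weighted sum must give the exact mean for every function in a prescribed list of eigenspaces. A design is \emph{extremal} if the list omits just one eigenspace. The weights may be required to be equal, required to be positive, or left arbitrary. How much can be saved by relaxing these requirements is a basic question about any quadrature rule.

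We study this question for the graph $Q_d$ of the $d$-dimensional hypercube in \emph{frequency order}, where the omitted eigenspace is one whose adjacency eigenvalue is closest to $0$. If $d\equiv 2\bmod 4$, the smallest extremal design has $2^{d-1}$ vertices. For every other $d\ge3$ there is a unique even number $m$ with $|d-2m|\le 1$, and we write
\begin{equation}\label{eq:param}
 2m=2^t b, \qquad b \text{ odd},\quad t\ge 2 .
\end{equation}
Babecki and Thomas \cite[Theorem 5.17]{BT} found linear codes of size $2^{d-t}$ that are extremal designs. They conjectured \cite[Conjecture 5.19]{BT} that $2^{d-t}$ equals $\pos(d)$, the least size of a positively weighted extremal design. Under their Gale duality theorem, this is a prediction of the number of points on the largest facet of an eigenpolytope of $Q_d$.

In this paper we decide the conjecture for every $d$. It holds if $b=1$ and fails if $b\geq 3$ (Theorem~\ref{thm:range}). The first failure is in $Q_{11}$, which has a design with $448$ vertices and two distinct positive weights, against the conjectured $512$. Our main result (Theorem~\ref{thm:main}) is that the conjectured value is too large by a power of $b$:
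\[
 \frac{2^{d-t}}{b}\;\le\;\pos(d)\;\le\;16\cdot\frac{2^{d-t}}{b^{1/200}} .
\]
Hence $\pos(d)=2^{d-\Theta(\log d)}$ for all $d\not\equiv2\bmod 4$, even when $t=2$ and the best code contains a quarter of the cube. We do not determine the correct power of $b$. For arbitrary real weights we do close the gap, and show that the minimum size is $\Theta(2^d/d)$ (Theorem~\ref{thm:real}).

Steinerberger introduced graphical designs in \cite{St}. Extremal designs are due to Golubev \cite{Go}, and Babecki \cite{Ba} related designs in $Q_d$ to linear codes. The correspondence with faces of eigenpolytopes was proved in \cite{BT} and extended to weighted graphs by Babecki and Shiroma \cite{BS}. The closest work to ours is that of Chowdhury, Steinerberger and Thomas \cite[Section 2.4]{CST}, who used a divisibility argument to show that the codes of \cite{BT} are optimal among designs with \emph{equal} weights. See \cite{CT} for more on such designs. Our results show that their theorem does not extend to positive weights. In coding theory, equally weighted extremal designs appear as perfect $2$-colorings \cite{FDF} and multifold perfect codes \cite{Kr}. The related problem of minimizing the support of an eigenfunction is surveyed in \cite{SV}. We know of no earlier extremal design in $Q_d$ in frequency order, with weights of any kind, that has fewer than $2^{d-t}$ vertices.

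The paper is arranged as follows. Section~\ref{sec:def} describes designs by their Fourier coefficients and proves the lower bounds. Section~\ref{sec:small} gives the example in $Q_{11}$ and finds the dimensions in which the conjecture holds. Section~\ref{sec:pos} proves the main result by a recursion built on one identity between products of bits. Section~\ref{sec:real} treats arbitrary weights.

\section{Extremal Designs: Definitions and Lower Bounds}\label{sec:def}

Let $X$ be a finite vector space over $\FF_2$ with dual $X^*$. For $\xi\in X^*$ we regard $\xi(x)$ as the integer $0$ or $1$, and we write $\oplus$ for addition modulo $2$. Probabilities and expectations refer to uniform distributions. Put $\chi_\xi(x)=(-1)^{\xi(x)}$ and, for $f:X\to\RR$, put $\hat f(\xi)=\EE[f\chi_\xi]$. The \emph{density} of $f$ is $|\supp f|/|X|$.

The graph $Q_d$ has vertex set $\FF_2^d$, which we identify with its dual. Let $A$ be its adjacency matrix and let $|\xi|$ denote Hamming weight. The eigenspaces of $A$ are $\Lambda_i=\operatorname{span}\{\chi_\xi:|\xi|=i\}$, with eigenvalues $d-2i$. The \emph{levels} of $f$ are the indices $i$ for which $f$ has a non-zero component in $\Lambda_i$.

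\begin{definition}
Let $1\le m\le d$. A \emph{design function of level $m$} on $Q_d$ is a function $f\in\Lambda_0\oplus\Lambda_m$ with $\EE f\neq0$. Its support $W$ is a \emph{weighted extremal design} with $\Lambda_m$ ordered last. The design is \emph{positively weighted} if $f\ge0$, and \emph{combinatorial} if $f=\ones_W$.
\end{definition}

This agrees with the definition by averaging, see \cite[Lemma 2.3]{BT}. In frequency order the last eigenspace has index $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$. We denote by
\[
 \real(d)\le\pos(d)\le\comb(d)
\]
the least sizes of the three kinds of designs, allowing either index.

If the level is odd, then $f(x)+f(x+\ones)=2\EE f\ne0$ for all $x$, so $|W|\ge2^{d-1}$. A hyperplane attains this bound, which settles $d\equiv2\bmod4$. In the remaining dimensions only the even index $m$ matters. Whenever we discuss these three minima below, $d\ge3$, $d\not\equiv2\bmod 4$, and $m,t,b$ are as in \eqref{eq:param}.

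Every design function of level $m$ satisfies
\begin{equation}\label{eq:local}
 Af+(2m-d)f=2m\,\EE f .
\end{equation}
This one equation gives all our lower bounds. Part (3) below is the divisibility argument of \cite{CST}, see also \cite{FDF}. The last case of part (2) is van Wee's counting argument for covering codes \cite{vW}.

\begin{proposition}\label{prop:lower}
The following hold.
\begin{enumerate}
\item $\real(d)\ge 2^d/(d+1)$.
\item $\pos(d)\ge 2^d/(2m)=2^{d-t}/b$.
\item $\comb(d)=2^{d-t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:local}, every vertex outside $W$ has a neighbor in $W$.

(2) If $d=2m-1$, this follows from (1). If $d\ge2m$ and $f\ge0$, then $Af>0$ everywhere, so every vertex has a neighbor in $W$. Thus $d|W|\ge2^d$, which suffices for $d=2m$.

Let $d=2m+1$. Let $X_0,X_1$ be the two parity classes of vertices, in either order, and put $W_0=W\cap X_0$. For $x\in X_1$ let $c(x)\ge1$ be the number of neighbors of $x$ in $W_0$. Two distinct vertices have $0$ or $2$ common neighbors, so $\sum_{x\sim u}c(x)$ is even for each $u\in X_0\setminus W_0$. Since $d$ is odd, $\sum_{x\sim u}(c(x)-1)\ge1$. Summing over $u$ gives
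\[
 2^{d-1}-|W_0|\le\sum_{x\in X_1}(c(x)-1)(d-c(x))\le(d-2)\bigl(d|W_0|-2^{d-1}\bigr),
\]
that is, $|W_0|\ge2^{d-1}/(d-1)$. Adding the bounds for the two classes proves (2).

(3) For $f=\ones_W$, equation \eqref{eq:local} shows that $2^tb|W|/2^d$ is an integer. Hence $2^{d-t}$ divides $|W|$. The codes of \cite[Theorem 5.17]{BT} are combinatorial extremal designs of size $2^{d-t}$.
\end{proof}

\section{Designs Smaller than Linear Codes}\label{sec:small}

Let $\delta(m)$ be the least density of a non-negative design function of level $m$ on $Q_{2m-1}$. Adding coordinates on which a function does not depend preserves its levels and its density. Therefore
\begin{equation}\label{eq:delta}
 \pos(d)\le2^d\delta(m).
\end{equation}

\subsection{Two constructions}
We use weighted versions of two standard tools from coding theory. The first is pulling back along a parity check matrix. For $n:X\to\ZZ$ define
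\[
 \|n\|=\sum_{v\in X}|n(v)|,\qquad \wt_n(\xi)=\sum_{v\in X}n(v)\,\xi(v)\quad(\xi\in X^*).
\]

\begin{lemma}\label{lem:pull}
Let $f:X\to\RR_{\ge0}$ be non-zero. Suppose $n:X\to\ZZ_{\ge0}$ satisfies $\|n\|\le2m-1$ and $\wt_n(\xi)=m$ for every non-zero $\xi\in\supp\hat f$. Then $\delta(m)$ is at most the density of $f$.
\end{lemma}

\begin{proof}
List each $v\in X$ exactly $n(v)$ times, and append zero vectors to get $v_1,\dots,v_{2m-1}$. For $z\in X$ put $F_z(x)=f(z+\sum_i x_iv_i)$. As a function of $x$, the expression $\chi_\xi(z+\sum_i x_iv_i)$ is, up to sign, a character of level $\wt_n(\xi)$. Hence $F_z\in\Lambda_0\oplus\Lambda_m$ and $\EE F_z=\EE f>0$. The average over $z$ of the density of $F_z$ is the density of $f$, so some $z$ works.
\end{proof}

The second is the doubling step from Vasil'ev's construction of perfect codes \cite{Va}. For $f$ on $\FF_2^d$, define $Df$ on $\FF_2^d\times\FF_2^d\times\FF_2=\FF_2^{2d+1}$ by
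\[
 Df(x,x',z)=f(x+x')\bigl(1+(-1)^{|x'|+z}\bigr).
\]

\begin{lemma}\label{lem:double}
The function $Df$ has the same mean as $f$ and half its density. Each level of $Df$ is either $d+1$ or twice a level of $f$. In particular, $\delta(2m)\le\delta(m)/2$.
\end{lemma}

\begin{proof}
The variables $x+x'$ and $|x'|+z \bmod 2$ are independent and uniform, which gives the first claim. The character $\chi_\xi(x+x')$ has level $2|\xi|$. Its product with $(-1)^{|x'|+z}$ has level $|\xi|+(d-|\xi|)+1=d+1$. For the last claim take $d=2m-1$, and note that $Df\ge0$ when $f\ge0$.
\end{proof}

\subsection{A function on seven points}

\begin{example}\label{ex:seven}
Let $I=\ZZ_5\cup\{\infty\}$. Let $X\cong\FF_2^5$ be the space of subsets of $I$ modulo complementation, under symmetric difference. Its dual consists of the subsets $S\subseteq I$ of even size, acting by $S(U)=|S\cap U|\bmod2$. Define $f$ to be $2$ on the empty set, $1$ on the six singletons, and $0$ elsewhere. Then $f$ has density $7/32$, and
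\[
 32\hat f(S)=8-2|S| .
\]
So the non-zero elements of $\supp\hat f$ are the fifteen pairs and $I$ itself.

Let $n_6$ be the indicator of the eleven sets $\{\infty\}$, $\{i,i+1\}$ and $\{\infty,i,i+2\}$, for $i\in\ZZ_5$. The following table counts the sets of each type that meet $S$ in an odd number of elements.
\[
\begin{array}{c|ccc|c}
 S & \{\infty\} & \{i,i+1\} & \{\infty,i,i+2\} & \wt_{n_6}(S)\\ \hline
 \{\infty,j\} & 1&2&3&6\\
 \{j,j+1\} & 0&2&4&6\\
 \{j,j+2\} & 0&4&2&6\\
 I & 1&0&5&6
\end{array}
\]
By Lemma~\ref{lem:pull}, $\delta(6)\le7/32$. The eleven sets span $X$, so the pullback of $f$ is a positively weighted extremal design in $Q_{11}$ with exactly $7\cdot2^6=448$ vertices. Of these, $64$ have twice the weight of the others. \qed
\end{example}

\begin{theorem}\label{thm:range}
If $b=1$, then $\pos(d)=2^{d-t}$. If $b\ge3$, then $\pos(d)\le\frac78\,2^{d-t}$. Thus the conjecture of Babecki and Thomas holds for $Q_d$ if and only if $m$ is a power of two.
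\end{theorem}

\begin{proof}
The case $b=1$ is contained in Proposition~\ref{prop:lower}. Let $b=3+2k$ with $k\ge0$, and keep the notation of Example~\ref{ex:seven}. Choose six distinct vectors $q_i\in\FF_2^3$, $i\in I$. Let $n_4$ count the seven sets $\{i\in I: u\cdot q_i=1\}$, where $0\ne u\in\FF_2^3$. Then $\wt_{n_4}(S)=4$ whenever $\sum_{i\in S}q_i\ne0$. This sum is non-zero for every pair. It is also non-zero for $S=I$, where it equals the sum of the two unused vectors.

Hence $n=n_6+kn_4$ has $\wt_n(S)=6+4k=2b$ on all non-zero $S\in\supp\hat f$, and $\|n\|=11+7k\le4b-1$. Lemma~\ref{lem:pull} gives $\delta(2b)\le7/32$. Applying Lemma~\ref{lem:double} $t-2$ times gives $\delta(m)\le\frac78\,2^{-t}$, and we conclude by \eqref{eq:delta}.
\end{proof}

Table~\ref{tab:small} lists the resulting bounds in some small dimensions.

\begin{table}[h]
\begin{tabular}{c|c|c|r|r|r}
$d$ & $m$ & $b$ & $\pos(d)\ge$ & $\pos(d)\le$ & $\comb(d)$\\ \hline
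7 & 4 & 1 & 16 & 16 & 16\\
8 & 4 & 1 & 32 & 32 & 32\\
9 & 4 & 1 & 64 & 64 & 64\\
11 & 6 & 3 & 171 & 448 & 512\\
12 & 6 & 3 & 342 & 896 & 1024\\
13 & 6 & 3 & 683 & 1792 & 2048\\
19 & 10 & 5 & 26215 & 114688 & 131072
\end{tabular}
\medskip
\caption{Bounds from Proposition~\ref{prop:lower} and Theorem~\ref{thm:range}.}
\label{tab:small}
\end{table}

\section{Sparse Designs with Positive Weights}\label{sec:pos}

By Lemma~\ref{lem:double}, it is enough to bound $\delta(2b)$. We will construct a sparse function $f\ge0$ and an integer function $n$ with $\wt_n=2$ on the non-zero part of $\supp\hat f$. Negative values of $n$ are allowed for now and are removed at the end.

The indicator of a point in $\FF_2^r$ would need $\wt_n(s)=2$ for all $s\ne0$, and this is impossible for $r\ge3$. We therefore let the point depend non-linearly on auxiliary variables, and we smear it over several positions on a small set of their values.

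\subsection{Samplers}

\begin{definition}
A \emph{sampler} into an $\FF_2$-space $\Gamma$ is a triple $\cS=(Y,V,g)$, where $Y$ is a finite $\FF_2$-space, $V\subseteq Y$ is a subspace, and $g:Y\to\Gamma$ is any map. For $s\in\Gamma^*$ put
\[
 g_s(y)=\EE_{v\in V}\,\chi_s(g(y+v)).
\]
The \emph{spectrum} of $\cS$ is the set of pairs $(s,\eta)\in\Gamma^*\times Y^*$ with $\widehat{g_s}(\eta)\ne0$. We say that $\cS$ \emph{realizes} a function $w:\Gamma^*\to\ZZ$ \emph{at cost $N$} if there is $n:\Gamma\times Y\to\ZZ$ with $\|n\|\le N$ and
\[
 \wt_n(s,\eta)=w(s)\quad\text{for all $(s,\eta)$ in the spectrum.}
\]
\end{definition}

A sampler that realizes $w$ also realizes $-w$ at the same cost. We need three further operations.

\begin{lemma}\label{lem:ops}
The following hold.
\begin{enumerate}
\item Let $(Y,V,g)$ realize $w$ at cost $N$, and let $\pi:\Gamma\to\Gamma'$ be linear. Then $(Y,V,\pi\circ g)$ realizes $s\mapsto w(s\circ\pi)$ at cost $N$.
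\item Let $(Y_i,V_i,g^i)$, $i=1,2$, be samplers into $\Gamma$ that realize $w_i$ at cost $N_i$. Then $(Y_1\times Y_2,V_1\times V_2,g^1(y_1)+g^2(y_2))$ realizes $w_1+w_2$ at cost $N_1+N_2$.
\item Let $(Y,V,g)$ be a sampler into $\Gamma\times Z$ that realizes $w'$ at cost $N$, and write $g=(g^\Gamma,g^Z)$. Suppose $h:Z\to\Gamma$ and $w:\Gamma^*\to\ZZ$ satisfy $w'(s,\zeta)=w(s)$ whenever $\widehat{\chi_s\circ h}(\zeta)\ne0$. Put
\[
 \tilde g(z,y)=g^\Gamma(y)+h\bigl(z+g^Z(y)\bigr).
\]
Then $(Z\times Y,\,0\times V,\,\tilde g)$ realizes $w$ at cost $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(\pi\circ g)_s=g_{s\circ\pi}$. Push $n$ forward along $\pi\times\mathrm{id}$.

(2) The new function indexed by $s$ is $g^1_s(y_1)g^2_s(y_2)$. So $(s,\eta_1,\eta_2)$ is in the new spectrum exactly when each $(s,\eta_i)$ is in the $i$-th spectrum. Extend $n_1$ and $n_2$ by zero to $\Gamma\times Y_1\times Y_2$ and add them.

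(3) Expanding $\chi_s\circ h$ in characters gives
\[
 \tilde g_s(z,y)=\sum_{\zeta\in Z^*}\widehat{\chi_s\circ h}(\zeta)\,\chi_\zeta(z)\,g_{(s,\zeta)}(y).
\]
Suppose $(s,(\zeta,\eta))$ is in the new spectrum. Then $\widehat{\chi_s\circ h}(\zeta)\ne0$, and $((s,\zeta),\eta)$ is in the old spectrum. The same function $n$ on $\Gamma\times Z\times Y$ therefore has $\wt_n(s,\zeta,\eta)=w'(s,\zeta)=w(s)$.
\end{proof}

\subsection{An identity for products of bits}
Let $\Gamma=\FF_2^k$, $k\ge3$, have basis $e_1,\dots,e_k$, and let $Z=\FF_2^3$ have basis $u_1,u_2,u_3$. Write $s_i=s(e_i)$ and $\zeta_i=\zeta(u_i)$. We will apply Lemma~\ref{lem:ops}(3) to the map
\begin{equation}\label{eq:h}
 h(z)=z_2z_3\,e_1+z_1z_3\,e_2+z_1z_2\,e_3 .
\end{equation}
Its Fourier coefficients encode a product of bits as a parity. This is reminiscent of \cite{AB}, although no result from that paper is used. For $i\in\{1,2,3\}$ let $i'$ be the next index in cyclic order.

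\begin{lemma}\label{lem:identity}
If $\widehat{\chi_s\circ h}(\zeta)\ne0$, then the following equality of integers holds:
\begin{equation}\label{eq:identity}
 s_1s_2s_3=\sum_{i=1}^3\Bigl(\zeta_i\,s_{i'}-\zeta_i\,(s_i\oplus s_{i'})\Bigr)-2\,\zeta_3\,(s_1\oplus\zeta_2\oplus\zeta_3)\,s_2s_3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=(s_1,s_2,s_3)\in Z$. In the expansion of $s(h(z+\sigma))-s(h(z))$, each term linear in $z$ occurs twice and $s_1s_2s_3$ occurs three times. So translation by $\sigma$ multiplies $\chi_s\circ h$ by $(-1)^{s_1s_2s_3}$. The hypothesis then forces
\begin{equation}\label{eq:parity}
 s_1\zeta_1+s_2\zeta_2+s_3\zeta_3\equiv s_1s_2s_3\pmod 2 .
\end{equation}
The $i$-th summand in \eqref{eq:identity} equals $\zeta_is_i(2s_{i'}-1)$. We go through the possible weights of $\sigma$.

If $|\sigma|\le1$, then $s_2s_3=0$, and $\zeta_is_i=0$ for all $i$ by \eqref{eq:parity}. Both sides vanish.

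If $|\sigma|=2$, say $s_i=s_{i'}=1$, then $\zeta_i=\zeta_{i'}$ and the sum is $\zeta_i-\zeta_{i'}=0$. The last term vanishes too, since $s_2s_3=1$ implies $s_1=0$ and $\zeta_2=\zeta_3$.

If $|\sigma|=3$, the sum is $|\zeta|$, which is $1$ or $3$. The last term is $-2\zeta_2\zeta_3$, which is $0$ or $-2$ respectively. Both sides equal $1$.
\end{proof}

\subsection{The recursion}
A product $2^js_1\cdots s_k$ is easy to realize when $k\le j+1$. Identity \eqref{eq:identity} trades it for six products with $k-1$ factors, and one product with $k+1$ factors and twice the coefficient. The first six are closer to the easy case and the seventh is no farther from it. We follow the seventh for a while and then discard it by smearing. The next definition measures how much of the smearing reaches $\Gamma$.

\begin{definition}
Let $\cS=(Y,V,g)$ be a sampler into $\FF_2^k$, and put $\Gamma_i=\operatorname{span}\{e_1,\dots,e_i\}$, with $\Gamma_0=0$. The \emph{depth} of $y\in Y$ is the least $i\ge0$ such that $g(y+V)\subseteq g(y)+\Gamma_i$. The \emph{blur} of $\cS$ is $\EE_y\,\psi(\text{depth of }y)$, where
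\[
 \psi(0)=0,\quad\psi(1)=1,\quad\psi(2)=\tfrac{11}{8},\quad\psi(i)=\tfrac{11}{7}\bigl(\tfrac{16}{15}\bigr)^{i-3}\quad(i\ge3).
\]
\end{definition}

The blur is at least the probability that $g$ is non-constant on $y+V$. The function $\psi$ is increasing, and with $\rho=15/16$ it satisfies
\begin{equation}\label{eq:psi}
\begin{aligned}
 \tfrac14\psi(1)+\tfrac12\psi(2)&=\rho\,\psi(1), &\qquad \tfrac12\psi(1)+\tfrac12\psi(3)&\le\rho\,\psi(2),\\
 \tfrac12\psi(2)+\tfrac12\psi(3)&=\rho\,\psi(3), & \psi(i-1)&=\rho\,\psi(i)\quad(i\ge4),
\end{aligned}
\end{equation}
as well as
\begin{equation}\label{eq:psi2}
 \psi(\max\{3,i+1\})\le\tfrac{11}{7}\,\psi(i)\qquad(i\ge1).
\end{equation}

\begin{proposition}\label{prop:rec}
Let $j,k\ge1$ and $\ell\ge0$, and put $\Delta=\max\{k-1-j,0\}$. There is a sampler $\cS(j,k,\ell)$ into $\FF_2^k$ that realizes $2^js_1\cdots s_k$ at cost $2^{j+1}\,36^{\Delta}\,(12/5)^\ell$ and has blur at most $760^{\Delta}\,(19/20)^\ell$.
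\end{proposition}

\begin{proof}
We use induction on $\Delta+\ell$.

Suppose $\Delta=0$. Take $Y=0$ and $g=0$, so that the blur is $0$. Since $s(v)=(1-\chi_s(v))/2$, we have
\[
 2^js_1\cdots s_k=2^{j+1-k}\sum_{v\in\FF_2^k}(-1)^{|v|-1}s(v).
\]
The coefficients are integers, and their absolute values sum to $2^{j+1}$.

Suppose $\Delta\ge1$ and $\ell=0$. Take $Y=V=\FF_2$ and $g(y)=ye_1$. Then $g_s=0$ when $s_1=1$, so the product vanishes on the spectrum and $n=0$ works. The blur is $\psi(1)=1$.

Now suppose $\Delta,\ell\ge1$. Then $k\ge j+2\ge3$. We form seven samplers into $\Gamma\times Z$ by Lemma~\ref{lem:ops}(1). The first six are images of $\cS(j,k-1,\ell)$ under the linear maps that send the ordered basis of $\FF_2^{k-1}$ to
\begin{equation}\label{eq:six}
 (u_i,\;e_{i'},\;e_4,\dots,e_k)\quad\text{or}\quad(u_i,\;e_i+e_{i'},\;e_4,\dots,e_k),\qquad i=1,2,3 .
\end{equation}
The seventh is the image of $\cS(j+1,k+1,\ell-1)$ under the map that sends the ordered basis of $\FF_2^{k+1}$ to
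\begin{equation}\label{eq:seventh}
 (u_3,\;e_1+u_2+u_3,\;e_2,\;e_3,\dots,e_k).
\end{equation}
The first six have parameter $\Delta-1$ and the seventh has parameter $\Delta$, so the induction hypothesis applies to all of them.

Let $(Y,V,g)$ be their sum as in Lemma~\ref{lem:ops}(2). With suitable signs, it realizes $2^js_4\cdots s_k$ times the right side of \eqref{eq:identity}. Let $\cS(j,k,\ell)$ be the sampler obtained from it by Lemma~\ref{lem:ops}(3), with $h$ as in \eqref{eq:h}. By Lemma~\ref{lem:identity}, it realizes $2^js_1\cdots s_k$. The cost is
\[
 6\cdot2^{j+1}36^{\Delta-1}\bigl(\tfrac{12}5\bigr)^\ell+2^{j+2}36^{\Delta}\bigl(\tfrac{12}5\bigr)^{\ell-1}
 =\bigl(\tfrac16+\tfrac56\bigr)\,2^{j+1}36^{\Delta}\bigl(\tfrac{12}5\bigr)^\ell .
\]

It remains to bound the blur. Fix $y=(y_1,\dots,y_7)\in Y$, and let $i_a$ be the depth of $y_a$ in the $a$-th sampler, before its linear map is applied. As $y$ moves in its coset of $V$, the $a$-th summand of $g$ changes only by elements of the span of the first $i_a$ vectors of its list in \eqref{eq:six} or \eqref{eq:seventh}. Let $i^*$ be the depth of $(z,y)$ for $\tilde g$. We claim that
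\begin{equation}\label{eq:claim}
 \EE_z\,\psi(i^*)\le\tfrac{11}{7}\sum_{a=1}^6\psi(i_a)+\rho\,\psi(i_7).
\end{equation}

All values of $h$ lie in $\Gamma_3$, so the lists show that
\begin{equation}\label{eq:crude}
 i^*\le\max\{3,\;i_1+1,\dots,i_6+1,\;i_7-1\}.
\end{equation}
If one of $i_1,\dots,i_6$ is positive, then \eqref{eq:claim} follows from \eqref{eq:crude}, \eqref{eq:psi2} and the last relation in \eqref{eq:psi}.

Assume then that $i_1=\dots=i_6=0$, so that only the seventh summand varies. The point $\tilde z=z+g^Z(y)$ is uniform in $Z$. Its first coordinate $\tilde z_1$ does not change along the coset, because $u_1$ does not occur in \eqref{eq:seventh}. There are four cases.
\begin{itemize}
\item If $i_7=0$, then $i^*=0$.
\item If $i_7=1$, only $\tilde z_3$ can change, and then $\tilde g$ changes by $\tilde z_2e_1+\tilde z_1e_2$. So $i^*$ is at most $0,1,2$ on events of probability $\frac14,\frac14,\frac12$ respectively.
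\item If $i_7\in\{2,3\}$, then $g^\Gamma$ changes by elements of $\Gamma_{i_7-1}$. With probability $\frac12$ we have $\tilde z_1=0$. Then $h$ takes values in $\Gamma_1$ along the coset, and $i^*\le i_7-1$. Otherwise $i^*\le3$.
\item If $i_7\ge4$, then $i^*\le i_7-1$ by \eqref{eq:crude}.
\end{itemize}
In each case \eqref{eq:psi} gives $\EE_z\psi(i^*)\le\rho\,\psi(i_7)$, which proves \eqref{eq:claim}.

We average \eqref{eq:claim} over $y$ and use $6\cdot\frac{11}7<10$. The blur is at most
\[
 10\cdot760^{\Delta-1}\bigl(\tfrac{19}{20}\bigr)^\ell+\tfrac{15}{16}\,760^{\Delta}\bigl(\tfrac{19}{20}\bigr)^{\ell-1}
 =\bigl(\tfrac1{76}+\tfrac{75}{76}\bigr)\,760^{\Delta}\bigl(\tfrac{19}{20}\bigr)^\ell. \qedhere
\]
\end{proof}

\subsection{From samplers to designs}

\begin{proposition}\label{prop:2b}
For every integer $b\ge1$ we have $\delta(2b)\le4b^{-1/200}$.
\end{proposition}

\begin{proof}
Let $r=\lfloor(\log_2b)/200\rfloor$. If $r\le1$ the bound exceeds $1$, so assume $r\ge2$. Put $\Gamma=\FF_2^r$. The function that is $0$ at $s=0$ and $2$ elsewhere on $\Gamma^*$ equals
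\[
 \sum_{k=1}^r2\,s_k\prod_{i<k}(s_k\oplus s_i),
\]
since the $k$-th term is non-zero exactly when $s_k$ is the first non-zero coordinate of $s$. By Lemma~\ref{lem:ops}(1), that term is realized by a linear image of $\cS(1,k,150r)$. The sum $(Y,V,g)$ of these $r$ samplers realizes the whole function at cost
\[
 \sum_{k=1}^r4\cdot36^{k-1}\bigl(\tfrac{12}5\bigr)^{150r}\le\Bigl(36\bigl(\tfrac{12}5\bigr)^{150}\Bigr)^r\le2^{195r}=:N .
\]
By the union bound, $g$ is non-constant on $y+V$ with probability at most
\[
 \sum_{k=1}^r760^{k-1}\bigl(\tfrac{19}{20}\bigr)^{150r}\le\bigl(760\,e^{-7.5}\bigr)^r\le2^{-r}.
\]

On $X=\Gamma\times Y$ define
\[
 f(x,y)=\Pr_{v\in V}\bigl[g(y+v)=x\bigr]=2^{-r}\sum_{s\in\Gamma^*}\chi_s(x)\,g_s(y).
\]
This function is non-negative and non-zero. If $g$ is constant on $y+V$, then $f(\cdot,y)$ is supported at a single point. Hence $f$ has density at most $2^{1-r}\le4b^{-1/200}$. The set $\supp\hat f$ is the spectrum of the sampler. Since $g_0=1$, each non-zero $\xi=(s,\eta)$ in it has $s\ne0$. So there is $n:X\to\ZZ$ with $\|n\|\le N$ and $\wt_n(\xi)=2$ for all such $\xi$.

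We now make $n$ non-negative. Identify $\Gamma$ with $\Gamma\times0$. When $s\ne0$, the functional $\xi$ equals $1$ on exactly $2^{r-1}$ points of each coset of $\Gamma$. Write $b=b_0+2^{r-2}b_1$ with $0\le b_0<2^{r-2}$. Since $b\ge2^{200r}$, we have $b_1>2b_0N$. Let $n_-=\max\{-n,0\}$ and $q=b_0\|n_-\|\le b_0N$, and put
\[
 n'=b_0\,n+b_0\sum_{v\in X}n_-(v)\,\ones_{v+\Gamma}+(b_1-q)\,\ones_{\Gamma\setminus\{0\}} .
\]
Then $n'\ge0$, and $\wt_{n'}(\xi)=2b_0+2^{r-1}b_1=2b$ for every non-zero $\xi\in\supp\hat f$. Moreover,
\[
 \|n'\|\le b_0N+2^rq+(2^r-1)(b_1-q)=2^rb_1-(b_1-b_0N-q)\le4b-1 .
\]
Lemma~\ref{lem:pull} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge3$ with $d\not\equiv2\bmod4$, and let $t,b$ be as in \eqref{eq:param}. Then
\[
 \frac{2^{d-t}}{b}\le\pos(d)\le16\cdot\frac{2^{d-t}}{b^{1/200}} .
\]
In particular, $2^d/(d+1)\le\pos(d)\le16\cdot2^d/(d-1)^{1/200}$.
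\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}(2). By Lemma~\ref{lem:double} and Proposition~\ref{prop:2b},
\[
 \delta(m)\le2^{2-t}\delta(2b)\le16\cdot2^{-t}b^{-1/200}.
\]
Now use \eqref{eq:delta}. The last statement follows from $d-1\le2^tb\le d+1$.
\end{proof}

The eigenpolytope $P_m$ of $Q_d$ is the convex hull of the $2^d$ points $(\chi_\xi(x))_{|\xi|=m}$, $x\in\FF_2^d$, listed with multiplicity. By \cite[Theorem 3.8]{BT}, a proper subset $W$ is a minimal positively weighted design with $\Lambda_m$ last if and only if the points indexed by its complement are those on a facet of $P_m$. Theorem~\ref{thm:main} thus has the following consequence.

\begin{corollary}
Some facet of $P_m$ contains all but a fraction $16\cdot2^{-t}b^{-1/200}$ of these points, and every facet misses at least a fraction $2^{-t}b^{-1}$ of them.
\end{corollary}

\section{Designs with Arbitrary Weights}\label{sec:real}

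We now show that Proposition~\ref{prop:lower}(1) is sharp up to a constant. It suffices to find $\Phi\in\Lambda_m$ that equals $1$ at almost all vertices, because $1-\Phi$ is then a sparse design function. We build $\Phi$ by correcting its level one binary digit at a time. In this section the coordinates take values $\pm1$, so that $\Lambda_i$ is spanned by the monomials $x^S=\prod_{l\in S}x_l$ with $|S|=i$. Levels add when functions of disjoint sets of variables are multiplied.

\begin{lemma}\label{lem:digit}
For all $j,k\ge1$ there is a function $\phi$ of fewer than $11\cdot2^{j-1}k^2$ variables, all of whose levels are congruent to $2^j$ modulo $2^{j+1}$, such that $\Pr[\phi\ne1]\le2^{2-j-k}$.
\end{lemma}

\begin{proof}
On functions whose levels are all even, let $T$ be the operator that multiplies level $i$ by $(-1)^{i/2}$. It is an involution, it fixes constants, and it respects products of functions of disjoint variables. On $2k+1$ variables put
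\[
 \gamma=2^{-k}\sum_{|S|\text{ even}}x^S,\qquad\text{so that}\qquad T\gamma=2^{-k}\operatorname{Re}\prod_{l=1}^{2k+1}\bigl(1+\sqrt{-1}\,x_l\bigr).
\]
The function $\gamma$ is supported on the two points $\pm\ones$, so $\Pr[\gamma\ne0]=4^{-k}$. The product above has modulus $2^k\sqrt2$, and its argument is an odd multiple of $\pi/4$. Hence $T\gamma=\pm1$ everywhere. Its mean $2^{-k}$ is positive, so $\Pr[T\gamma\ne1]\le1/2$.

Take copies $\gamma_1,\dots,\gamma_k$ of $\gamma$ on disjoint variables, and let
\[
 \phi=\prod_{i=1}^k(1-\gamma_i)-\prod_{i=1}^k(1-T\gamma_i).
\]
Then $T\phi=-\phi$, so every level of $\phi$ is $2$ modulo $4$. Also $\Pr[\phi\ne1]\le k4^{-k}+2^{-k}\le2^{1-k}$. Add at most seven unused variables so that their total number $a$ satisfies $a+1\equiv4\bmod8$. Then $a+1\le3k^2+8\le11k^2$. This proves the case $j=1$.

To pass from $j$ to $j+1$, suppose that $\phi$ has $a$ variables with $a+1\equiv2^{j+1}\bmod2^{j+2}$, and replace it by $1-D(1-\phi)$. By Lemma~\ref{lem:double}, the new function has mean $0$, and all its levels are congruent to $2^{j+1}$ modulo $2^{j+2}$. The probability of differing from $1$ is halved. The number $a+1$ is doubled, so the congruence on it persists.
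\end{proof}

\begin{theorem}\label{thm:real}
There is an absolute constant $C$ such that for all $d\ge3$ with $d\not\equiv2\bmod4$,
\[
 \frac{2^d}{d+1}\le\real(d)\le C\,\frac{2^d}{d}.
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}(1). For the upper bound we may assume $m\ge2000$. Choose $J\ge1$ with $2^J\le m/1000<2^{J+1}$. We use three kinds of functions, all on pairwise disjoint sets of variables.

(i) Take $a_0=2\lfloor m/4\rfloor$ variables with sum $\Sigma$, and put $q=\lfloor m/20\rfloor$. Let $p$ be the polynomial of degree at most $q$ with $p(\sigma^2)=(-1)^{(a_0-\sigma)/2}$ for $\sigma=0,2,\dots,2q$. Define $\phi_0=p(\Sigma^2)\prod_lx_l$. Since $\prod_lx_l=(-1)^{(a_0-\Sigma)/2}$, we have $\phi_0=1$ whenever $|\Sigma|\le2q$. By Chebyshev's inequality, $\Pr[\phi_0\ne1]\le a_0/(4q^2)$. The levels of $\phi_0$ are even and lie in $[a_0-2q,a_0]\subseteq[0.39m,0.5m]$.

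(ii) For $1\le j<J$, let $\phi_j$ be given by Lemma~\ref{lem:digit} with $k=2(J-j)$, and let $a_j$ be its number of variables. Using $\sum_{i\ge1}i^22^{-i}=6$, we get
\[
 \sum_{j=1}^{J-1}a_j\le132\cdot2^J\le0.132m,\qquad\sum_{j=1}^{J-1}\Pr[\phi_j\ne1]\le2^{2-J}.
\]

(iii) Let $\theta=1-D^J(1+x_1)$. By Lemma~\ref{lem:double}, $\theta$ has $2^{J+1}-1$ variables, lies in level $2^J$, and satisfies $\Pr[\theta\ne1]=2^{-J-1}$. Take $\lfloor0.61m/2^J\rfloor\le1220$ copies of $\theta$.

Altogether we have used at most $(0.5+0.132+1.22)m\le2m-1\le d$ variables. Let $E$ be the event that all these functions equal $1$. The estimates above give $\Pr[E]\ge1-O(1/m)$.

Put $R_j=a_j+\dots+a_{J-1}$, with $R_J=0$. We claim that for $1\le j\le J$ and every multiple $\ell$ of $2^j$ in $[R_j,0.61m]$, there is $\Phi_{j,\ell}\in\Lambda_\ell$ that equals $1$ on $E$ and involves only the variables of $\phi_j,\dots,\phi_{J-1}$ and of the copies of $\theta$.

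For $j=J$, multiply $\ell/2^J$ copies of $\theta$. Let $j<J$ and assume the claim for $j+1$. If $2^{j+1}$ divides $\ell$, take $\Phi_{j,\ell}=\Phi_{j+1,\ell}$. Otherwise take
\[
 \Phi_{j,\ell}=\sum_i\phi_j^{(i)}\,\Phi_{j+1,\ell-i},
\]
where $i$ runs over the levels of $\phi_j$ and $\phi_j^{(i)}$ is the component of $\phi_j$ in $\Lambda_i$. Each $\ell-i$ is a multiple of $2^{j+1}$ in $[R_{j+1},0.61m]$, so the terms are defined, and each lies in $\Lambda_\ell$. On $E$ the sum equals $\sum_i\phi_j^{(i)}=\phi_j=1$. This proves the claim.

Finally, for each level $i$ of $\phi_0$, the number $m-i$ is even and lies in $[0.5m,0.61m]\subseteq[R_1,0.61m]$. So $\Phi=\sum_i\phi_0^{(i)}\Phi_{1,m-i}$ belongs to $\Lambda_m$ and equals $1$ on $E$. The design function $1-\Phi$ has mean $1$ and density $O(1/m)$.
\end{proof}

For $d\equiv4\bmod8$, the three kinds of weights now compare as follows:
\[
 \frac{\comb(d)}{2^d}=\frac14,\qquad\frac1d\le\frac{\pos(d)}{2^d}\le\frac{16}{d^{1/200}},\qquad\frac{\real(d)}{2^d}=\Theta\Bigl(\frac1d\Bigr).
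\]
The exponent $1/200$ has not been optimized. However, the recursion in Proposition~\ref{prop:rec} branches at every step, and adjusting its constants will not bring the exponent close to $1$. We expect that positive weights are nearly as efficient as arbitrary ones, but we have not been able to prove it.

\begin{conjecture}
As $d\to\infty$ with $d\not\equiv2\bmod4$, we have $\pos(d)=2^d/d^{1-o(1)}$.
\end{conjecture}

\begin{thebibliography}{CST25}

\bibitem[AB09]{AB} J. Anders and D. E. Browne, \emph{Computational power of correlations}, Phys. Rev. Lett. 102 (2009), 050502.

\bibitem[Bab21]{Ba} C. Babecki, \emph{Codes, cubes, and graphical designs}, J. Fourier Anal. Appl. 27 (2021); arXiv:2012.12376.

\bibitem[BS24]{BS} C. Babecki and D. Shiroma, \emph{Eigenpolytope universality and graphical designs}, SIAM J. Discrete Math. 38 (2024); arXiv:2209.06349.

\bibitem[BT23]{BT} C. Babecki and R. R. Thomas, \emph{Graphical designs and Gale duality}, Math. Program. 200 (2023); arXiv:2204.01873.

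\bibitem[CST25]{CST} Z. Chowdhury, S. Steinerberger and R. R. Thomas, \emph{Graphical designs find combinatorial structures}, arXiv:2507.13327.

\bibitem[CT26]{CT} Z. Chowdhury and R. R. Thomas, \emph{Uniformly weighted graphical designs}, arXiv:2608.27624.

\bibitem[Fon07]{FDF} D. G. Fon-Der-Flaass, \emph{Perfect $2$-colorings of a hypercube}, Siberian Math. J. 48 (2007), 740--745.

\bibitem[Gol20]{Go} K. Golubev, \emph{Graphical designs and extremal combinatorics}, Linear Algebra Appl. 604 (2020), 490--506.

\bibitem[Kro22]{Kr} D. S. Krotov, \emph{Multifold $1$-perfect codes}, arXiv:2212.03644.

\bibitem[SV21]{SV} E. Sotnikova and A. Valyuzhenich, \emph{Minimum supports of eigenfunctions of graphs: a survey}, arXiv:2102.11142.

\bibitem[Ste20]{St} S. Steinerberger, \emph{Generalized designs on graphs: sampling, spectra, symmetries}, J. Graph Theory 93 (2020), 253--267.

\bibitem[Vas62]{Va} Yu. L. Vasil'ev, \emph{On nongroup close-packed codes}, Problemy Kibernetiki 8 (1962), 337--339.

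\bibitem[Wee88]{vW} G. J. M. van Wee, \emph{Improved sphere bounds on the covering radius of codes}, IEEE Trans. Inform. Theory 34 (1988), 237--245.

\end{thebibliography}

\end{document}
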